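\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\begin{document}

\title[Global triangle comparisons]{Global triangle comparisons in Lorentz and semi-Riemannian spaces with curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander and Bishop showed that the semi-Riemannian curvature bound $R\ge K$ is equivalent to signed length comparisons for triangles in normal neighborhoods. We remove the restriction to normal neighborhoods. In a geodesically complete, globally hyperbolic spacetime with $R\ge K$, the comparisons hold for every triangle whose sides have least energy and obey the usual size bounds, whatever their causal characters. If $K\le0$, any two points are joined by a geodesic of least energy. Completeness may be relaxed so as to admit big bang spacetimes, and for complete spacetimes global hyperbolicity is also necessary. In arbitrary signature, global hyperbolicity is replaced by the existence of certain exhaustion functions, a condition that is again sufficient, and necessary in the complete case. As an application, every nondegenerate convex hypersurface of a semi-Euclidean space is geodesically connected. The proof continues the least energy function past conjugate points by a local min-max construction.
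\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorems}

By Toponogov's theorem, a lower curvature bound on a complete Riemannian manifold controls triangles of minimizing geodesics far beyond the injectivity radius. Harris \cite{H} proved a Lorentz counterpart for timelike triangles in globally hyperbolic spacetimes. The synthetic globalization theorems of Beran, Harvey, Napper and Rott \cite{BHNR}, and of Er\"os and Gieger \cite{EG} for the opposite bound, likewise concern causally related vertices. All of these rest on the time separation, which says nothing about spacelike sides.

For triangles of every causal type, the relevant condition is that of Andersson and Howard \cite{AH}. A semi-Riemannian manifold $(M,g)$ satisfies $R\ge K$ if
\begin{equation}\label{eq:R}
R(v,w,v,w)\ge K\bigl(\langle v,v\rangle\langle w,w\rangle-\langle v,w\rangle^2\bigr)
\end{equation}
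for all $v,w$. Alexander and Bishop \cite[Theorem 1.1]{AB} proved that this is equivalent to triangle comparisons on signed lengths in normal neighborhoods. They named global comparison as a further goal, and suggested \cite[(1.5)]{AB} the following substitute for distance. Parametrize geodesics by $[0,1]$, define the \emph{energy} by $E(v)=\langle v,v\rangle$ and $E(\gamma)=E(\gamma')$, and set
\begin{equation}
E(p,q)=E_q(p)=\inf\{E(\gamma):\gamma\text{ is a geodesic from $q$ to $p$}\},
\end{equation}
with $\inf\emptyset=\infty$. We call a geodesic \emph{minimal} if it attains this infimum. The purpose of this paper is to prove global comparisons for $E$. To our knowledge, no general theorem of this kind was available for triangles with a spacelike side.

Manifolds are smooth, connected, and of dimension at least $2$. Call a real number $e$ \emph{admissible} if $Ke<\pi^2$. Put $D=\pi^2/K$ if $K>0$, and $D=\infty$ otherwise. The modified distance functions of \cite{Kr,AB} become
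\begin{equation}
h_q=\md(\min\{E_q,D\}),\qquad \md e=(1-\cos\sqrt{Ke})/K,
\end{equation}
where $\md e=e/2$ if $K=0$. A function $f$ on an open set is said to \emph{satisfy} (\ref{eq:ineq}) if it is continuous and, along every geodesic $\gamma$ in that set,
\begin{equation}\label{eq:ineq}
(f\circ\gamma)''+KE(\gamma)\,f\circ\gamma\le E(\gamma)
\end{equation}
in the barrier sense (equivalently, as distributions).

\begin{defn}\label{def:global}
$M$ is \emph{globally CBB$(K)$} if for every $q\in M$:
\begin{enumerate}
\item Each point of $M_q=\{E_q<D\}$ is joined to $q$ by a minimal geodesic of admissible energy, and all sufficiently short geodesics from $q$ are minimal.
\item $h_q$ is finite and continuous on $M$, and satisfies (\ref{eq:ineq}) on $M_q$.
\end{enumerate}
\end{defn}

This property contains the global form of the Alexander--Bishop comparisons (Proposition \ref{prop:triangle}): \emph{on any triangle with minimal sides that satisfies the size bounds for $K$, the value of $E$ at any two points is at least the energy between the corresponding points of the model triangle.} For $K\le0$ it also says that \emph{any two points are joined by a minimal geodesic.}

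We say $M$ is \emph{complete modulo a convex function} if it carries a continuous function $\beta$, convex along geodesics, such that a geodesic on a finite interval $[0,b)$ extends to $b$ whenever $\beta$ is bounded above on it. Geodesic completeness is the case $\beta=0$. The big bang spaces of \cite[\S7]{AB} are incomplete, but carry such a function.

\begin{thm}\label{thm:lorentz}
A globally hyperbolic spacetime that satisfies $R\ge K$, and is complete modulo a convex function, is globally CBB$(K)$.

Conversely, a geodesically complete spacetime that is globally CBB$(K)$ satisfies $R\ge K$ and is globally hyperbolic.
\end{thm}

Neither global hyperbolicity nor the completeness hypothesis can be dropped, and the corresponding statement for $R\le K$ is false (\S\ref{sec:examples}). Theorem \ref{thm:lorentz} comes from a theorem in arbitrary signature, in which both hypotheses are replaced by the following notion.

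\begin{defn}\label{def:gauge}
A \emph{gauge} at $q$ is a locally semiconvex function $\phi$ on $M$ together with a number $c>\phi(q)$, such that, with $\rho=E_q+\phi$:
\begin{enumerate}
\item[(G1)] The set $\mathcal V$ of $v\in T_qM$ for which $\exp v$ is defined and $E(v)+\phi(\exp v)\le c$ is compact, and $E(v)$ is admissible on $\mathcal V$.
\item[(G2)] For each nonconstant minimal geodesic $\gamma$ from $q$ with $\rho(\gamma(1))<c$, there is $\kappa>0$ such that $\rho(\gamma(t))\le\rho(\gamma(1))-\kappa(1-t)$ on $[0,1]$.
\end{enumerate}
We say \emph{gauges exhaust $M$ at $q$} if for every compact $C\subset M$ and every $a<D$, some gauge satisfies $\sup\{\rho(x):x\in C,\ E_q(x)\le a\}<c$.
\end{defn}

For a complete Riemannian manifold one takes $\phi=0$. For a normal neighborhood obeying size bounds, one takes $\rho$ to be a smooth proper function with positive radial derivative. So the next theorem contains both Toponogov's theorem and the comparisons of \cite{AB}. The local estimate of \cite{AB} is an ingredient of its proof.

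\begin{thm}\label{thm:general}
If a semi-Riemannian manifold $M$ satisfies $R\ge K$ and gauges exhaust $M$ at every point, then $M$ is globally CBB$(K)$. If $M$ is geodesically complete, the converse holds.
\end{thm}

Replacing $g$ by $-g$ gives the version for $R\le K$, with geodesics of greatest energy. For incomplete manifolds we do not claim that our sufficient conditions are necessary.

Alexander and Karr \cite{AK} proved that a timelike convex hypersurface of Minkowski space is geodesically connected provided it contains, after splitting off a flat factor, no ``rolled Euclidean half-plane''. They remarked that they would like to eliminate this proviso. Theorem \ref{thm:general} eliminates it, in all signatures.

\begin{cor}\label{cor:convex}
Let $M$ be a connected smooth nondegenerate hypersurface bounding a convex body in $\R^{n+1}_k$. Then $M$ is geodesically connected. If its normals are spacelike, then $M$ is globally CBB$(0)$.
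\end{cor}

\subsection{Approach}

Spacelike geodesics of a spacetime are saddle points of the energy functional. So there is no direct method to produce them, and no triangle inequality to produce barriers at cut points. A priori, $E_q$ could jump where a sheet of the wavefront from $q$ folds back.

We take a point $x$ at which (\ref{eq:ineq}) fails and $\rho$ is least, much as one takes a smallest bad configuration in Alexandrov geometry \cite{BGP}. We then extend $h_q$ across $x$ by a min-max over the position of one break point. This is a local version of the variational solution of a nonconvex Hamilton--Jacobi equation. For semiconcave data, that solution is known to be the lowest point of the wavefront for a short time; see Bernard \cite{B} and Roos \cite{Ro}. In general it may be carried by broken characteristics. The curvature bound excludes them here, because it forces the terminal velocities of two minimal geodesics to differ by a \emph{spacelike} vector.

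In a globally hyperbolic spacetime, we build gauges from the time separation to points near $q$. A displaced base point is also used by Heidenreich and Lange \cite{HL} to bound the velocities of timelike geodesics. Here the curvature bound makes this work for spacelike geodesics as well.

\subsection{Outline of paper}

In \S\ref{sec:model} we pass from (\ref{eq:ineq}) to hinges and triangles. Minimal geodesics are studied in \S\ref{sec:minimal}, and the continuation argument occupies \S\ref{sec:continuation}. Gauges are constructed in \S\ref{sec:gauges}, and the two theorems are proved in \S\ref{sec:proofs}. Corollary \ref{cor:convex} and the examples are in \S\ref{sec:examples}.

\section{Differential inequalities, hinges and triangles}\label{sec:model}

Set $\sn e=\sin\sqrt{Ke}/\sqrt{Ke}$ and $j(a)=2a-Ka^2$. Then $\md'=\frac12\sn$ is positive at admissible numbers, and $j(\md e)=e\,(\sn e)^2$. For a vector $v$, we abbreviate $\md E(v)$ and $\sn E(v)$ to $\md v$ and $\sn v$. The symbol $|\cdot|$ always denotes an auxiliary positive definite norm.

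When an admissible $e$ is understood, put $s(t)=t\sn(t^2e)$. This function solves $s''+Kes=0$, is positive on $(0,1]$, and has $s'(t)=1-K\md(t^2e)$. We use two forms of Sturm comparison for a continuous $f$ with $f''+Kef\le0$ on a subinterval of $[0,1]$. If $f(0)=0$, then $f/s$ is nonincreasing. If $f\ge0$ at both ends of the subinterval, then $f\ge0$ throughout.

For a locally semiconcave function $f$, let $\partial f(y)$ be the set of supergradients at $y$, regarded as vectors by means of $g$. We need the following standard facts \cite[Ch.~3]{CS}, \cite[Theorem 2.5.1]{C}. The set $\partial f(y)$ is nonempty, compact and convex, and $\partial f$ has closed graph. The derivative of $f$ in the direction $w$ is $\min\{\langle p,w\rangle:p\in\partial f(y)\}$. Moreover, $\partial f(y)$ is the convex hull of the limits of gradients at nearby points, which may be taken outside any given null set.

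A continuous function with $(f\circ\gamma)''\le C|\gamma'|^2$ along geodesics is locally semiconcave. Indeed, after subtracting a multiple of $|y|^2$ in a chart, it is concave along geodesics and hence locally Lipschitz, while geodesic and coordinate midpoints agree to second order. This applies to functions satisfying (\ref{eq:ineq}).

Write $k_y=\md\circ E\circ\exp_y^{-1}$ for the smooth function defined by short geodesics from $y$. The local input from \cite{AB} is the following.

\begin{thm}[{\cite[Corollary 4.6]{AB}}]\label{thm:local}
Suppose $R\ge K$. Let a geodesic from $y$ have admissible energy and no points conjugate to $y$, and let $k$ be the corresponding smooth branch of $\md\circ E\circ\exp_y^{-1}$. Then $\Hess k\le(1-Kk)g$ at its endpoint. In particular, $k_y$ satisfies \emph{(\ref{eq:ineq})} on any small convex neighborhood of $y$.
\end{thm}

For $v,w$ in one tangent space, define
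\[
H(v,w)=\md v+\md w-K\md v\,\md w-\sn v\,\sn w\,\langle v,w\rangle .
\]
This is the modified distance between $\exp v$ and $\exp w$ in constant curvature $K$. Thus $H(v,\cdot)$ vanishes to first order at $v$, and $H(-\theta v,(1-\theta)v)=\md v$. Also $t\mapsto H(tv,w)$ solves (\ref{eq:ineq}) with equality, for the energy $E(v)$.

\begin{lem}[Hinge Inequality]\label{lem:hinge}
Let $f$ satisfy \emph{(\ref{eq:ineq})} on an open set containing the geodesic $\exp_ytw$, $0\le t\le1$, where $E(w)$ is admissible. For $p\in\partial f(y)$,
\[
f(\exp_yw)\le f(y)+(1-Kf(y))\md w+\sn w\,\langle p,w\rangle .
\]
If $f(y)=\md v$ and $p=-(\sn v)v$, the right side is $H(v,w)$.
\end{lem}

\begin{proof}
With $tw$ in place of $w$, the right side solves (\ref{eq:ineq}) with equality. It has initial value $f(y)$ and initial slope $\langle p,w\rangle$. Apply Sturm comparison.
\end{proof}

A triangle \emph{satisfies the size bounds for $K$} if the energies $e_i$ of its sides are admissible and $\sum\sqrt{\max\{Ke_i,0\}}<2\pi$. It then has a model triangle with the same energies in a definite or Lorentz surface of curvature $K$ \cite[Lemma 2.1]{AB}. (If all $e_i=0$, take a point.) Points correspond when they have the same affine parameter.

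\begin{prop}\label{prop:triangle}
Let $M$ be globally CBB$(K)$. For any points $m,n$ on a triangle with minimal sides that satisfies the size bounds, $E(m,n)$ is at least the energy between the corresponding points $\tilde m,\tilde n$ of the model triangle.
\end{prop}

\begin{proof}
Let $\tilde h(m,n)$ be $\frac12E(\tilde m-\tilde n)$ if $K=0$. If $K\neq0$, let it be $1/K-\langle\tilde m,\tilde n\rangle$, computed in the quadric model $\langle y,y\rangle=1/K$. As $n$ moves on a side, $\tilde h$ solves (\ref{eq:ineq}) with equality \cite[\S3]{AB}.

We check that $K\tilde h<2$, so that $\tilde h$ is $\md$ of the admissible model energy. Let $K\ne0$. The Gram matrix of the model vertices for the form $K\langle\,,\rangle$ has off-diagonal entries $\cos\sqrt{Ke_i}$. By the size bounds, these may be decreased to the cosines of the sides of a nondegenerate spherical triangle. Hence the form is positive on nontrivial nonnegative combinations of the vertices. One such combination is $\tilde m+\tilde n$, so $K\langle\tilde m,\tilde n\rangle>-1$, as required.

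Now suppose $h_m\ge\tilde h(m,\cdot)$ at the ends of a side. A subinterval on which this inequality fails lies in $M_m$, so by Sturm comparison there is none. Apply this first with $m$ a vertex, where equality holds at the ends of each side. By symmetry of $E$, the hypothesis then holds for every $m$ on the triangle and every side.
\end{proof}

\section{Minimal geodesics in the domain of a gauge}\label{sec:minimal}

In this section and the next, $M$ satisfies $R\ge K$, and $(\phi,c)$ is a gauge at $q$. Put $h=h_q$ and $U=\{\rho<c\}$. Minimal geodesics are understood to start at $q$. Our aim is the following.

\begin{thm}\label{thm:gauge}
$U$ is open, and $h$ satisfies \emph{(\ref{eq:ineq})} on $U$.
\end{thm}

By (G1), each point of $U$ is reached by a minimal geodesic of admissible energy. Moreover:
\begin{equation}\label{eq:compact}
\begin{gathered}
\text{if $x_i\to x$ and $\rho(x_i)\le r<c$, then minimal geodesics}\\
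\text{to the $x_i$ subconverge to a geodesic from $q$ to $x$.}
\end{gathered}
\end{equation}
So $\{\rho\le r\}$ is compact for $r<c$, and $E_q$ is lower semicontinuous at points of $U$.

Let $G$ be the set of points having a neighborhood in $U$ on which $h$ satisfies (\ref{eq:ineq}). For $y\in U$, put
\[
\Xi(y)=\{\sn(E(\gamma))\,\gamma'(1):\gamma\text{ is a minimal geodesic to }y\}.
\]
Every $\xi\in\Xi(y)$ has $E(\xi)=j(h(y))$.

\begin{lem}\label{lem:minimal}
\begin{enumerate}
\item $h=k_q$ near $q$. In particular, $q\in G$.
\item For $y\in G$, the set $\partial h(y)$ is the convex hull of $\Xi(y)\cap\partial h(y)$.
\item Let $\xi_1\in\Xi(y)\cap\partial h(y)$, and let $\xi_2\in\Xi(y)$ come from a minimal geodesic lying in $G$. If $\xi_1\ne\xi_2$, then $\langle\xi_1,\xi_2\rangle<j(h(y))$.
\item Let $\gamma$ be a minimal geodesic of energy $e$ to a point of $U$, with $\gamma([0,1))\subset G$. For $0<t<1$, we have $E_q(\gamma(t))=t^2e$ and $\partial h(\gamma(t))=\{s(t)\gamma'(t)\}$.
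\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $q\in U$, and by (G2) a minimal geodesic from $q$ to itself is constant. If $x_i\to q$, then $\limsup E_q(x_i)\le0$. By (\ref{eq:compact}), minimal geodesics to the $x_i$ converge to the constant one, so eventually they are the short geodesics.

(2) By Sard's theorem, almost every $y\in G$ is both a regular value of $\exp_q$ and a point of differentiability of $h$. There a minimal geodesic determines a smooth branch of $\md\circ E\circ\exp_q^{-1}$ touching $h$ from above. So $\grad h(y)\in\Xi(y)$ by the Gauss lemma. Take limits, using (\ref{eq:compact}).

(3) Write $\xi_i=-(\sn v_i)v_i$, where $\exp_yv_i=q$ and $E(v_i)=E_q(y)$. For $w$ near $v_2$, the geodesic $\exp_ytw$ lies in $G$. By Lemma \ref{lem:hinge} and part (1),
\[
k_q(\exp_yw)\le H(v_1,w).
\]
At $w=v_2$ this reads $0\le j(h(y))-\langle\xi_1,\xi_2\rangle$. Suppose equality holds, so that $\langle v_1-v_2,v_2\rangle=0$. The left side is smooth and is critical at $v_2$, hence so is $H(v_1,\cdot)$. Therefore
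\[
H(v_1,w)-H(v_2,w)=-\sn v_1\,\sn w\,\langle v_1-v_2,w\rangle
\]
is critical at $v_2$. Its differential there is $-(\sn v_1)^2\langle v_1-v_2,\cdot\rangle$, so $v_1=v_2$.

(4) The function $f(t)=h(\gamma(t))-\md(t^2e)$ vanishes near $0$ and satisfies $f''+Kef\le0$ on $[0,1)$. So $f/s$ is nonincreasing. Lower semicontinuity gives $\liminf_{t\to1}f\ge0$, and hence $f=0$.

In particular, $\xi_2=s(t)\gamma'(t)$ lies in $\Xi(\gamma(t))$. Any $\xi_1\in\Xi(\gamma(t))\cap\partial h(\gamma(t))$ has $\langle\xi_1,\gamma'(t)\rangle=(h\circ\gamma)'(t)=e\,s(t)$. Thus $\langle\xi_1,\xi_2\rangle=j(h(\gamma(t)))$. Now apply (3) and (2).
\end{proof}

\section{Continuation past conjugate points}\label{sec:continuation}

To prove Theorem \ref{thm:gauge}, suppose $G\ne U$. By (\ref{eq:compact}), $\rho$ takes a least value $r$ on $U-G$, at a point $x\ne q$. Then $\Omega=\{\rho<r\}$ is an open subset of $G$. By (G2), a minimal geodesic to a point of $\{\rho\le r\}$ lies in $\Omega$, except perhaps for its endpoint. So Lemma \ref{lem:minimal} applies to all such geodesics. Put $h_0=h(x)$ and $j_0=j(h_0)$. We shall show that $x\in G$.

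First we extend $h$ from $\Omega$ to a neighborhood of $x$ in a provisional way.

\begin{lem}\label{lem:extend}
Near $x$ there are semiconcave functions $u$ and $\psi$ such that:
\begin{enumerate}
\item $u=h$ on $\Omega$, and $u(x)=\psi(x)=h_0$.
\item Every point at which $u<\psi$ lies in $\Omega$.
\item $\langle\zeta,\xi\rangle<j_0$ for all $\zeta\in\partial\psi(x)$ and $\xi\in\partial u(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $x$ the values of $r-\phi$ are admissible, and $\psi=\md(r-\phi)$ is semiconcave. Let $f=\md(\min\{E_q,r-\phi\})$. Thus $f=h<\psi$ on $\Omega$, and $f=\psi$ elsewhere. The function $f$ is lower semicontinuous by (\ref{eq:compact}), and is therefore continuous. At each point it is supported from above by $h$ or by $\psi$, so $(f\circ\gamma)''$ has a uniform upper bound of the form const$\,\cdot|\gamma'|^2$. Hence on a small closed coordinate ball about $x$,
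\[
f(y')\le f(y)+p(y'-y)+C|y'-y|^2\qquad\text{for }p\in\partial f(y),
\]
where $C>0$ and $p$ is read as a covector.

Let $P$ be the closure of the set of pairs $(y,p)$ with $y\in\Omega$ in this ball and $p\in\Xi(y)\cap\partial h(y)$. It is compact. Define
\[
u(y')=\min_{(y,p)\in P}\bigl\{f(y)+p(y'-y)+2C|y'-y|^2\bigr\}.
\]
Then $u$ is semiconcave, $u\ge f$, and $u=f$ on $\Omega$ and at $x\in\overline\Omega$. This gives (1) and (2).

At $y'=x$, only pairs with $y=x$ can attain the minimum, and these have $p\in\Xi(x)$ by (\ref{eq:compact}). So $\partial u(x)$ lies in the convex hull of $\Xi(x)$. It suffices to prove (3) for $\xi=(\sn e)\gamma'(1)$, where $\gamma$ is a minimal geodesic to $x$ of energy $e$. By (G2) and Lemma \ref{lem:minimal}(4),
\[
\psi(\gamma(t))\ge\md\bigl(t^2e+\kappa(1-t)\bigr)
\]
for $t$ near $1$, with equality at $t=1$. Comparing left derivatives gives $\langle\zeta,\gamma'(1)\rangle\le(e-\kappa/2)\sn e$. Multiply by $\sn e$.
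\end{proof}

Choose coordinates $y=(y^+,y^-)$ centered at $x$, with $g_x=|dy^+|^2-|dy^-|^2$. Let $Q=\{|y^+|\le\delta,\ |y^-|\le\delta\}$. We take $\delta$ so small that $u$ is defined near $Q$, that $Q$ lies in a convex neighborhood as in Theorem \ref{thm:local}, and that for $z\in Q$ the coordinate Hessian of $k_z$ is within $1/10$ of $g_x$ on $Q$. For small $\eps>0$ and $z\in\frac12Q$, define
\[
\Phi_z=\eps u+(1-\eps)k_z,\qquad m(z)=\min_{y^+}\max_{y^-}\Phi_z,\qquad W(z)=\frac{j(m(z))}{2\eps(1-\eps)},
\]
where the min-max is over $Q$. The function $W$ is our candidate for $h$.

A \emph{slice} is a subset of $Q$ on which $y^+$ is constant. A \emph{saddle} of $\Phi_z$ is a point that maximizes $\Phi_z$ on its slice and has value $m(z)$. Clearly $m$ is continuous, and limits of saddles are saddles. All values to which we apply $j$ below are small, so $j$ is increasing on them.

The reason for the definition of $W$ is the following identity. Suppose $u(y)=\md v$ and $-(\sn v)v\in\partial u(y)$, and put $w=\exp_y^{-1}z$. Then
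\[
p=-\eps(\sn v)v-(1-\eps)(\sn w)w
\]
lies in $\partial\Phi_z(y)$, and expansion gives
\begin{equation}\label{eq:identity}
j(\Phi_z(y))-E(p)=2\eps(1-\eps)H(v,w).
\end{equation}

\begin{lem}\label{lem:saddle}
For small $\eps$, every saddle $y$ of $\Phi_z$ satisfies $|y-z|=O(\eps)$, uniformly in $z$, and $0\in\partial\Phi_z(y)$. If $y$ is any interior point of $Q$ with $0\in\partial\Phi_z(y)$, then $m(z)\le\Phi_z(y)$.
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant for $u$. For small $\eps$ and $p\in\partial\Phi_z(y)$, we have in coordinates
\begin{equation}\label{eq:concave}
\Phi_z(y+w)\le\Phi_z(y)+p(w)+|w^+|^2-\tfrac14|w^-|^2,
\end{equation}
and also
\[
\tfrac14|w^+|^2-|w^-|^2-L\eps|w|\le\Phi_z(z+w)-\Phi_z(z)\le|w^+|^2-\tfrac14|w^-|^2+L\eps|w|.
\]
The slice through $z$ shows that $m(z)\le\Phi_z(z)+L^2\eps^2$. If $y=z+w$ is a saddle, then $\Phi_z(z+(w^+,0))\le m(z)$. This gives $|w^+|=O(\eps)$ and $m(z)\ge\Phi_z(z)-O(\eps^2)$. The upper estimate then gives $|w^-|=O(\eps)$.

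So $y$ is interior. Since it maximizes $\Phi_z$ on its slice, some $p\in\partial\Phi_z(y)$ has $p^-=0$. If $p^+\ne0$, then by (\ref{eq:concave}) the slice at $y^+-tp^+$ has a smaller maximum for small $t>0$. Hence $p=0$. The last assertion is (\ref{eq:concave}) with $p=0$ and $w^+=0$.
\end{proof}

\begin{lem}\label{lem:below}
For small $\eps$, we have $W(z)\le h(z)$ whenever $z\in\frac12Q$ and $\rho(z)\le r$.
\end{lem}

\begin{proof}
Let $\gamma$ be a minimal geodesic to $z$, of energy $e$. By (G1), $\gamma'$ is bounded and $s(1)$ is bounded away from $0$, uniformly in $z$. So there is $\theta<1$ with $1-\theta=O(\eps)$ and $\eps s(\theta)=(1-\eps)s(1-\theta)$. The point $y=\gamma(\theta)$ lies in $\Omega$ and in the interior of $Q$.

By Lemma \ref{lem:minimal}(4), we may apply (\ref{eq:identity}) with $v=-\theta\gamma'(\theta)$ and $w=(1-\theta)\gamma'(\theta)$. Then $p=0$ and $H(v,w)=\md e=h(z)$. Now use Lemma \ref{lem:saddle}.
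\end{proof}

\begin{lem}\label{lem:inside}
For small $\eps$, all saddles of $\Phi_x$ lie in $\Omega$.
\end{lem}

\begin{proof}
Consider saddles $y_\eps=\exp_x(-\eps\xi_\eps)$ along a sequence $\eps\to0$. By Lemma \ref{lem:saddle} we may assume $\xi_\eps\to\xi$. The vectors $-\eps^{-1}(1-\eps)\grad k_x(y_\eps)$ lie in $\partial u(y_\eps)$ and converge to $\xi$, so $\xi\in\partial u(x)$. The semiconcavity inequalities at $x$ and at $y_\eps$ give
\[
u(y_\eps)=h_0-\eps E(\xi)+o(\eps).
\]
Hence $m(x)=\eps h_0-\frac12\eps^2E(\xi)+o(\eps^2)$, and
\[
W(x)=h_0+\tfrac12\eps\,(j_0-E(\xi))+o(\eps).
\]
Lemma \ref{lem:below} now forces $E(\xi)\ge j_0$. On the other hand,
\[
\psi(y_\eps)=h_0-\eps\max_{\zeta\in\partial\psi(x)}\langle\zeta,\xi\rangle+o(\eps),
\]
and the maximum is less than $j_0$ by Lemma \ref{lem:extend}(3). So eventually $u(y_\eps)<\psi(y_\eps)$, and $y_\eps\in\Omega$.
\end{proof}

Fix a small $\eps$, and a neighborhood $N$ of $x$ such that for $z\in N$ all saddles of $\Phi_z$ lie in $\Omega$. Near these saddles $u=h$, so the provisional part of $u$ plays no further role. In the next three lemmas, $z\in N$ and $y$ is a saddle of $\Phi_z$.

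\begin{lem}\label{lem:estimate}
If $z'$ is close to $z$, and $p\in\partial\Phi_{z'}(y)$ is close to $0$, then
\[
j(m(z'))\le j(\Phi_{z'}(y))-E(p).
\]
\end{lem}

\begin{proof}
On a fixed neighborhood of $y$, the function $\Phi_{z'}$ is a convex combination of $h$ and $k_{z'}$, so it satisfies (\ref{eq:ineq}). Put $a=\Phi_{z'}(y)$. By Lemma \ref{lem:hinge}, $\Phi_{z'}\le b$ on a fixed neighborhood of $y$, where
\[
b(\exp_yw)=a+(1-Ka)\md w+\sn w\,\langle p,w\rangle .
\]
Form $s$ with $e=E(p)$. At $w=-tp$, the gradient of the right side is $(s'(t)-(1-Ka)s(t))p$. So $b$ has a critical point $y_p=\exp_y(-t_0p)$, with $t_0$ near $(1-Ka)^{-1}$.

The function $f(t)=b(\exp_y(-tp))$ solves $f''+Kef=e$, with $f(0)=a$ and $f'(0)=-e$. Hence $f'^2-e\,j(f)$ is constant, and $f$ itself is constant if $e=0$. In either case $j(b(y_p))=j(a)-E(p)$.

When $p=0$, the Hessian of $b$ at $y$ is $(1-Ka)g_y$, which is negative definite along the slice. So for small $p$, the function $b$ is concave on slices in a fixed neighborhood of $y$. There $\Phi_{z'}\le b(y_p)$ on the slice through $y_p$.

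By (\ref{eq:concave}), $y$ is the only maximum of $\Phi_z$ on its slice. So for $z'$ near $z$ and $p$ near $0$, the maximum of $\Phi_{z'}$ on the slice through $y_p$ is attained in that neighborhood. Thus $m(z')\le b(y_p)$.
\end{proof}

\begin{lem}\label{lem:unbroken}
The short geodesic from $y$ to $z$ prolongs a minimal geodesic to $y$. The resulting geodesic $\gamma$ from $q$ to $z$ has admissible energy $e$, and $W(z)=\md e$.
\end{lem}

\begin{proof}
Put $w=\exp_y^{-1}z$. Since $0\in\partial\Phi_z(y)$, the vector $\bar\xi=\eps^{-1}(1-\eps)(\sn w)w$ lies in $\partial h(y)$. Write $\bar\xi=\sum\lambda_i\xi_i$ as a convex combination, with positive weights, of distinct $\xi_i\in\Xi(y)\cap\partial h(y)$. If there is more than one term, Lemma \ref{lem:minimal}(3) gives
\[
\sum_i\lambda_iE(\xi_i-\bar\xi)=\sum_{i,l}\lambda_i\lambda_l\bigl(j(h(y))-\langle\xi_i,\xi_l\rangle\bigr)>0 .
\]
Then some $p=\eps(\xi_i-\bar\xi)\in\partial\Phi_z(y)$ has $E(p)>0$. By convexity $tp\in\partial\Phi_z(y)$ for small $t>0$. Since $m(z)=\Phi_z(y)$, this contradicts Lemma \ref{lem:estimate} with $z'=z$.

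So $\bar\xi\in\Xi(y)$, and $w$ is a positive multiple, of order $\eps$, of the terminal velocity of a minimal geodesic to $y$. Thus $y=\gamma(\theta)$ with $1-\theta=O(\eps)$. By (G1), $e=E_q(y)/\theta^2$ is admissible if $\eps$ was chosen small enough. Finally, (\ref{eq:identity}) with $v=-\theta\gamma'(\theta)$ and $p=0$ gives $W(z)=H(v,w)=\md e$.
\end{proof}

\begin{lem}\label{lem:W}
$W$ satisfies \emph{(\ref{eq:ineq})} on $N$.
\end{lem}

\begin{proof}
Keep the preceding notation, so $v=-\theta\gamma'(\theta)$ and $w=(1-\theta)\gamma'(\theta)$. For $z'$ near $z$, put $w'=\exp_y^{-1}z'$. Lemma \ref{lem:estimate} and (\ref{eq:identity}) give $W(z')\le H(v,w')$, with equality at $z'=z$.

The functional
\[
f\mapsto s(1-\theta)f(-\theta)+s(\theta)f(1-\theta)-s(1)f(0)
\]
annihilates the solutions of $f''+Kef=0$. So it takes one and the same value $A$ on all solutions of $f''+Kef=e$. Applied to $f(t)=H(t\gamma'(\theta),w')$, this yields
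\[
s(1-\theta)H(v,w')=A+s(1)k_y(z')-s(\theta)H(w,w').
\]
By Lemma \ref{lem:hinge} for $k_z$, we have $k_z(z')\le H(w,w')$, with equality at $z'=z$. Therefore the smooth function
\[
\bigl(A+s(1)k_y-s(\theta)k_z\bigr)/s(1-\theta)
\]
supports $W$ from above at $z$. At that point $\Hess k_z=g$, and $\Hess k_y\le s'(1-\theta)g$ by Theorem \ref{thm:local}. So the Hessian of the support function is at most
\[
\frac{s(1)s'(1-\theta)-s(\theta)}{s(1-\theta)}\,g=s'(1)\,g=(1-KW(z))\,g. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
By Lemmas \ref{lem:below} and \ref{lem:unbroken}, $W(x)=h_0$. Since $W$ is continuous, Lemma \ref{lem:unbroken} lets us shrink $N$ so that $N\subset U$ and $h\le W$ on $N$. Then $W=h$ on $N\cap\Omega$, by Lemma \ref{lem:below}. So $W$ and $h|\Omega$ fit together to a function satisfying (\ref{eq:ineq}) on the open set $N\cup\Omega$, and this function equals $k_q$ near $q$.

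As $z\to x$, we have $\limsup h(z)\le h_0$. So by (\ref{eq:compact}), minimal geodesics to $z$ subconverge to minimal geodesics to $x$, and these lie in $N\cup\Omega$. Hence for $z$ near $x$, a minimal geodesic $\gamma$ to $z$ lies in $N\cup\Omega$. Lemma \ref{lem:hinge}, applied at $q$, gives $W(z)\le\md E(\gamma)=h(z)$. Thus $h=W$ near $x$, and $x\in G$, a contradiction.
\end{proof}

\section{Gauges from timelike comparisons}\label{sec:gauges}

Put $E_z^-=\min\{E_z,0\}$. Say $M$ has \emph{timelike comparisons} if for every $z$:
\begin{enumerate}
\item $E_z^-$ is finite and continuous, with admissible values.
\item $h_z$ satisfies (\ref{eq:ineq}) on $\{E_z<0\}$.
\item All sufficiently short timelike geodesics from $z$ are minimal.
\end{enumerate}
Then $E_z(z)=0$ by continuity. Also $\md E_z^-=\min\{h_z,0\}$ is locally semiconcave, by the criterion in \S\ref{sec:model}, and hence so is $E_z^-$.

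The next lemma is the analytic form of Harris's theorem \cite{H}. We include the usual argument by Calabi's trick.

\begin{lem}\label{lem:harris}
A globally hyperbolic spacetime with $R\ge K$ has timelike comparisons.
\end{lem}

\begin{proof}
We use standard facts from \cite{BEE}. The time separation $\tau$ is finite and continuous, short timelike geodesics realize it, and by the Avez--Seifert theorem it is realized between any chronologically related points. So $E_z^-=-\max\{\tau(z,\cdot),\tau(\cdot,z)\}^2$. If $K<0$, the Lorentzian Myers theorem gives $\tau\le\pi/\sqrt{-K}$. The inequality is strict, because a positive value of $\tau$ is increased by moving the second point into its future.

Let $\sigma$ be a maximizing timelike geodesic of length $\ell$ from $z$ to $x$. For $\eta>0$, the segment $\sigma|[\eta,1]$ has no conjugate points. Let $\tau_\eta$ be the associated smooth length function from $\sigma(\eta)$, and put $k=\md(-\tau_\eta^2)$. By the reverse triangle inequality, $\md(-(\eta\ell+\tau_\eta)^2)$ supports $h_z$ from above at $x$. This support function is $\chi_\eta\circ k$, where $\chi_\eta$ tends to the identity in $C^2$ near $h_z(x)$ as $\eta\to0$. Since $dk(x)$ stays bounded, Theorem \ref{thm:local} bounds its Hessian by $(1-Kh_z(x))g+o(1)$.
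\end{proof}

\begin{prop}\label{prop:gauges}
Suppose $M$ has positive index, has timelike comparisons, and is complete modulo a convex function $\beta$. If $K<0$, suppose also that $M$ is a globally hyperbolic spacetime. Then gauges exhaust $M$ at every point.
\end{prop}

\begin{proof}
Fix $q$, and fix $c$ with $0<c<D$. Take a basis of $T_qM$ consisting of short timelike vectors, and let the $\zeta_i$ be these vectors and their negatives. Then for some $\delta>0$,
\[
\max_i\ \sn\zeta_i\,\langle\zeta_i,v\rangle\ge\delta|v|\qquad(v\in T_qM).
\]
We may assume that $a_i=1-K\md\zeta_i$ lies in $(0,2]$, and that the short geodesics to $z_i=\exp\zeta_i$ are minimal. Since $k_{z_i}$ touches $h_{z_i}$ from above at $q$, we have $-(\sn\zeta_i)\zeta_i\in\partial h_{z_i}(q)$. Put
\[
F_i=\md\zeta_i-\md E_{z_i}^-,\qquad F=\max\{0,F_1,F_2,\dots\}.
\]
Then $F$ is locally semiconvex and $F(q)=0$. Wherever $F_i\ge0$ we have $E_{z_i}<0$, and there, along a geodesic of energy $e$,
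\begin{equation}\label{eq:F}
F_i''+KeF_i\ge-a_ie .
\end{equation}
Let $\gamma(t)=\exp tv$, $0\le t\le1$, be nonconstant with energy $e\le c$. This energy is admissible, since $e\ge E_q^-(\gamma(1))$. We make three observations.

(a) \emph{There is $C_0$ depending only on $c$ and $K$, which may be replaced by $0$ when $e\le0$, such that}
\[
F(\gamma(t))\ge(\delta|v|-C_0)s(t).
\]
Choose $C_0$ so that $2\md(t^2e)\le C_0s(t)$. We may assume $\delta|v|>C_0$. For a suitable $i$, Lemma \ref{lem:hinge} gives
\[
F_i(\gamma(t))\ge\delta|v|s(t)-a_i\md(t^2e)\ge(\delta|v|-C_0)s(t)
\]
as long as $\gamma$ stays in $\{E_{z_i}<0\}$. Since the right side is nonnegative, $\gamma$ never leaves that set.

(b) \emph{If $e\le0$, then $F(\gamma(t))\le F(\gamma(1))-\kappa(1-t)$ for some $\kappa>0$.} By (a), $F(\gamma(t))>0$ for $t>0$. If $K\ge0$ or $e=0$, then $F\circ\gamma$ is convex by (\ref{eq:F}), and we take $\kappa=F(\gamma(1))$.

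Otherwise $M$ is globally hyperbolic and $\gamma$ is timelike, say future-directed. If $F_i(\gamma(t))>0$, then $z_i\ll\gamma(t)$, since $\gamma(t)\ll z_i$ would give $\tau(\gamma(t),z_i)\le\tau(q,z_i)$. Hence
\[
\tau(z_i,\gamma(1))\ge\tau(z_i,\gamma(t))+(1-t)\sqrt{-e}.
\]
The claim follows, because $-\md(-\tau^2)$ has positive derivative for $0<\tau<\pi/\sqrt{-K}$.

(c) \emph{There is $C_1$ depending only on $c$ and $K$ such that, if $e>0$,}
\[
\log(1+F(\gamma(t)))\le\log(1+F(\gamma(1)))+C_1e(1-t).
\]
Put $\ell=\sqrt{\max\{K,0\}e}$, which is bounded away from $\pi$. By (\ref{eq:F}), $F''+\ell^2F\ge-2e$ along $\gamma$. Sturm comparison gives
\[
F(\gamma(t))\le F(\gamma(1))\frac{\sin\ell t}{\sin\ell}+Ce(1-t),
\]
where the quotient is read as $t$ if $\ell=0$. That quotient is at most $1+Ce(1-t)$, and (c) follows.

Now put $\beta_q=\max\{\beta-\beta(q),0\}$. For $\lambda>0$ with $\lambda C_1<1$, define
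\[
\phi=-E_q^-+\lambda\bigl(\log(1+F)+\beta_q\bigr).
\]
This function is locally semiconvex, $\phi(q)=0$, and
\[
\rho=\max\{E_q,0\}+\lambda\bigl(\log(1+F)+\beta_q\bigr).
\]
Along a geodesic from $q$, the convex function $\beta_q$ is nondecreasing, and $E_q(\gamma(t))\le t^2e$. So (G2) follows from (b) and (c).

For (G1), note that $E(v)-E_q^-(\exp v)\ge\max\{E(v),0\}$. So on $\mathcal V$ we have $E(v)\le c$, and $F(\exp v)$ and $\beta(\exp v)$ are bounded above. If $E(v)>0$, then $|v|$ is bounded by (a) at $t=1$. If $E(v)\le0$, it is bounded by (b) and by (a) at $t=1/2$, where $s(1/2)\ge1/\pi$. By convexity, $\beta$ is uniformly bounded above along the geodesics determined by $\mathcal V$, and hence along any limit of them. Such a limit is therefore defined on $[0,1]$, and $\mathcal V$ is compact.

Finally, given a compact set and $a<D$, take $c>a$ and then take $\lambda$ small.
\end{proof}

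\section{Proof of Theorems \ref{thm:lorentz} and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose $R\ge K$ and gauges exhaust $M$ at $q$. Each point of $M_q$ lies in the set $U$ of some gauge. By Theorem \ref{thm:gauge} and Lemma \ref{lem:minimal}(1), $M_q$ is open, Definition \ref{def:global}(1) holds, and $h_q$ satisfies (\ref{eq:ineq}) on $M_q$.

For $a<D$, the part of $\{E_q\le a\}$ in a given compact set lies in a compact set $\{\rho\le r\}\subset U$, on which $E_q$ is continuous. So $\{E_q\le a\}$ is closed. If $K>0$, it follows that $h_q$ is continuous on $M$. If $K\le0$, consider a short geodesic starting in $M_q$. By Lemma \ref{lem:hinge}, $E_q$ is bounded above on it for as long as it stays in $M_q$, so it cannot leave. Thus $M_q$ is closed, and $M_q=M$.

Conversely, suppose $M$ is globally CBB$(K)$. Then $h_q=k_q$ near $q$, so $\Hess k_q\le(1-Kk_q)g$ there. For a parallel field $w$ along $\exp_qtv$, the Taylor expansion of Jacobi fields gives
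\begin{multline*}
\Hess k_q(w,w)-(1-Kk_q)E(w)\\
=-\tfrac13t^2\bigl\{R(v,w,v,w)-K\bigl(E(v)E(w)-\langle v,w\rangle^2\bigr)\bigr\}+O(t^3).
\end{multline*}
Hence $R\ge K$.

Suppose $M$ is also complete. If the index is $0$, take $\phi=0$. If the index is positive, then $K\ge0$, since for $K<0$ a long timelike geodesic would produce an inadmissible value of $E$. Definition \ref{def:global} includes timelike comparisons, so Proposition \ref{prop:gauges} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
The first statement follows from Lemma \ref{lem:harris}, Proposition \ref{prop:gauges} and Theorem \ref{thm:general}. For the converse, we have just seen that $R\ge K$ and $K\ge0$. It remains to prove global hyperbolicity.

Given $p$, choose $z\ll p$ so close that the short geodesic between them is minimal. Then $h_z(p)<0$, and $\partial h_z(p)$ contains a future timelike vector. Let $y$ be any point with these two properties, and let $\gamma$ be a future causal geodesic from $y$. By (\ref{eq:ineq}), $h_z\circ\gamma$ is concave while it is negative, and its initial slope is negative. So it is strictly decreasing, and $\langle\xi,\gamma'(t)\rangle<0$ for all $\xi\in\partial h_z(\gamma(t))$ and $t>0$. As in Lemma \ref{lem:minimal}(2), this set is the convex hull of vectors of energy $j(h_z)<0$. It therefore consists of future timelike vectors.

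Following broken causal geodesics, we find that on $J^+(p)$ the function $h_z$ is negative and is nonincreasing for the causal order. Also, all its supergradients on $I^+(p)$ are future timelike. So along future causal curves in $I^+(p)$, it decreases at a locally uniform rate with respect to auxiliary arclength. Since every point lies in some $I^+(p)$, the spacetime is strongly causal.

Now choose $z'=\exp_z\zeta\ll z$ in the same way, and let $x\in J^+(p)\cap J^-(p')$. Since $h_z(x)<0$, a minimal geodesic $\exp_ztv$ to $x$ is timelike. It is future-directed by causality, so it lies in $\{h_{z'}<0\}$. By Lemma \ref{lem:hinge}, and since $K\ge0$,
\[
h_{z'}(p')\le h_{z'}(x)\le H(\zeta,v)\le-\langle\zeta,v\rangle .
\]
As $\zeta$ is past timelike, this confines $v$ to a bounded part of the future cone. By completeness, $J^+(p)\cap J^-(p')$ is relatively compact. A strongly causal spacetime with this property is globally hyperbolic, by the limit curve lemma \cite{BEE}.
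\end{proof}

\section{Convex hypersurfaces and other examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Changing the sign of the ambient metric if necessary, assume the normals are spacelike. The second fundamental form is semidefinite, so $R\ge0$ by the Gauss equation. For a geodesic $\gamma$ of $M$ and a point $z$ of the convex body, the ambient acceleration satisfies $\langle z-\gamma,\gamma''\rangle\ge0$.

Given $q\in M$, let $Z$ consist of $q$ and the vertices of a small simplex in the body, centered on the inward normal line at $q$. Then $Z$ spans $\R^{n+1}_k$ affinely, and $\max_{z\in Z}\langle z-q,v\rangle\ge\delta|v|$ on $T_qM$ for some $\delta>0$. Put
\[
\phi(x)=\max_{z\in Z}\{E(q-z)-E(x-z)\},
\]
using ambient differences. Along $\gamma(t)=\exp_qtv$, the functions
\[
f_z(t)=t^2E(v)+E(q-z)-E(\gamma(t)-z)
\]
have $f_z(0)=0$, \ $f_z'(0)=2\langle z-q,v\rangle$, and $f_z''=2\langle z-\gamma,\gamma''\rangle\ge0$. So their maximum $t^2E(v)+\phi(\gamma(t))$ is convex, vanishes at $0$, and is at least $2\delta|v|t$. For any $c>0$, this gives (G2) and shows that $\mathcal V$ is bounded.

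Consider a limit of geodesics determined by $\mathcal V$, defined on $[0,b)$ with $b\le1$. Each $f_z$ is convex and at most $c$, so it has a finite limit at $b$. Since $f_z-f_q=2\langle\gamma-q,z-q\rangle$, the point $\gamma(t)$ converges as $t\to b$, and the geodesic extends. Thus (G1) holds for every $c>0$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{examp}
Let $M=(-I)\times_fF$, where $F$ is a complete Riemannian manifold, so that $M$ is globally hyperbolic. Suppose each end of the interval $I$ is of one of two kinds. Near an end of the first kind, $f$ decreases monotonically toward that end. An end of the second kind is infinite, and $f$ is bounded away from $0$ near it.

Take $\beta=\chi(t)$, where $\chi$ is smooth and convex, tends to $\infty$ at ends of the first kind, and vanishes outside small neighborhoods of them. Then $\chi'f'\le0$. A geodesic $(t,y)$ satisfies $t''=-ff'|y'|_F^2$, so $\beta$ is convex. If $\beta$ is bounded on a geodesic, then $f$ is bounded away from $0$ on it. Conservation of energy and of $f^2|y'|_F$ then bounds $t'$ and $|y'|_F$. So $M$ is complete modulo $\beta$.

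Hence the maximal big bang Robertson--Walker spaces of \cite[Example 7.3]{AB}, among them the Friedmann models, are globally CBB$(0)$. By \cite[Corollary 7.2]{AB}, further examples are $f=\cosh t$ on $\R$ with $F$ of curvature $\ge1$, for $K=1$, and $f=\cos t$ on $(-\pi/2,\pi/2)$ with $F$ of curvature $\ge-1$, for $K=-1$.
\end{examp}

\begin{examp}
Completeness and simple connectivity do not suffice. The plane wave $2\,du\,dv-x^2du^2+dx^2$ on $\R^3$, whose focusing was studied by Penrose \cite{P}, is complete. It satisfies $R\ge0$, since $R(X,Y,X,Y)=(du\wedge dx)(X,Y)^2$. For $u\notin\pi\mathbf Z$, exactly one geodesic joins the origin to $(u,v,x)$, and its energy is $2uv+ux^2\cot u$.

So the triangle with vertices $0$ and $(u,0,\pm1)$ has minimal sides. The median from $0$ has energy $0$, while the model median has energy $u\cot u-1$. The comparison fails for $u$ slightly larger than $\pi$.
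\end{examp}

\begin{examp}
Global hyperbolicity alone does not suffice either. Let $F$ be a flat cone of angle $\alpha\in(2\pi,3\pi)$ with its vertex removed, and let $d$ be the distance from the vertex. The region $|t|<d$ in $(-\R)\times F$ is flat and globally hyperbolic. Three equally spaced points with $t=0$ and $d=1$ span a triangle with minimal sides of length $2\sin(\alpha/6)$. The midpoints of two sides are joined by a geodesic of length $2\cos(\alpha/6)\sin(\alpha/6)$. This is less than the model value $\sin(\alpha/6)$.
\end{examp}

\begin{examp}
The universal cover of the de Sitter plane is complete and globally hyperbolic, and satisfies $R\le0$. It is not geodesically connected. So Theorem \ref{thm:lorentz} has no direct analogue for upper bounds, even in the simply connected case. For those bounds one must apply Theorem \ref{thm:general} to $-g$.
\end{examp}

\begin{thebibliography}{BHNR}

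\bibitem[AB]{AB} S. B. Alexander, R. L. Bishop, \emph{Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds}, Comm. Anal. Geom. {\bf 16} (2008), 251--282; arXiv:0804.2493.

\bibitem[AK]{AK} S. B. Alexander, W. A. Karr, \emph{Convex functions and geodesic connectedness of space-times}, arXiv:1510.04228.

\bibitem[AH]{AH} L. Andersson, R. Howard, \emph{Comparison and rigidity theorems in semi-Riemannian geometry}, Comm. Anal. Geom. {\bf 6} (1998), 819--877.

\bibitem[BEE]{BEE} J. Beem, P. Ehrlich, K. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Dekker, New York, 1996.

\bibitem[BHNR]{BHNR} T. Beran, J. Harvey, L. Napper, F. Rott, \emph{A Toponogov globalisation result for Lorentzian length spaces}, arXiv:2309.12733.

\bibitem[B]{B} P. Bernard, \emph{Semi-concave singularities and the Hamilton--Jacobi equation}, arXiv:1406.0793.

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov, G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys {\bf 47} (1992), 1--58.

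\bibitem[CS]{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem[C]{C} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

\bibitem[EG]{EG} D. Er\"os, S. Gieger, \emph{A synthetic Lorentzian Cartan--Hadamard theorem}, arXiv:2506.22197.

\bibitem[H]{H} S. Harris, \emph{A triangle comparison theorem for Lorentz manifolds}, Indiana Univ. Math. J. {\bf 31} (1982), 289--308.

\bibitem[HL]{HL} L. Heidenreich, C. Lange, \emph{A Hopf--Rinow-type theorem for globally hyperbolic spacetimes}, arXiv:2612.13819.

\bibitem[Kr]{Kr} H. Karcher, \emph{Riemannian comparison constructions}, in S. S. Chern (ed.), \emph{Global Differential Geometry}, MAA Studies in Math. {\bf 27}.

\bibitem[P]{P} R. Penrose, \emph{A remarkable property of plane waves in general relativity}, Rev. Modern Phys. {\bf 37} (1965), 215--220.

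\bibitem[Ro]{Ro} V. Roos, \emph{Non-existence of global characteristics for viscosity solutions}, arXiv:1807.01038.

\end{thebibliography}
\end{document}
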